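\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{knowntheorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}

\title{A Superlinear Lower Bound in Perles's Problem on Neighborly Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

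\begin{document}

\begin{abstract}
Perles asked whether every simplicial polytope is a quotient of an even-dimensional neighborly polytope. Kortenkamp proved this for $d$-polytopes with $d+4$ vertices, using twice as many vertices. We show that no linear bound holds in higher corank. For every $r\ge9$ there are simplicial $d$-polytopes with $n=d+r+1$ vertices, $n$ arbitrarily large, that are not quotients of any even-dimensional neighborly polytope with at most $n^{1+\eps}$ vertices, where $\eps=\eps(r)>0$. More precisely, a $k$-neighborly polytope of that size with such a quotient has dimension at least $2k+r-8$, while the Lawrence construction attains $2k+r-1$. The proof is a discrepancy estimate on a slice through a geometric median of the Gale diagram. Perles's question without a bound on the size remains open.
\end{abstract}

\maketitle

\section{Introduction}

A polytope is \emph{$k$-neighborly} if every set of at most $k$ vertices is the vertex set of a face. An $e$-dimensional polytope is \emph{neighborly} if this holds for $k=\lfloor e/2\rfloor$. Simplicial neighborly polytopes have the largest possible face numbers \cite{McMullen}, and there are very many of them \cite{Shemer,Padrol}. In even dimension they are rigid: the face lattice determines the oriented matroid of the vertices \cite{Shemer,Sturmfels}.

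Perles asked whether every simplicial polytope $Q$ is combinatorially equivalent to a \emph{quotient} $P/F$, that is, an iterated vertex figure, of an even-dimensional neighborly polytope $P$. The question is long-standing; see \cite{Sturmfels,Kortenkamp,MP,AP}. Its natural parameter is the \emph{corank} $r=n-d-1$ of a $d$-polytope $Q$ with $n$ vertices. Two constructions are known in which $P$ has only $2n$ vertices. The first reaches full neighborliness in small corank.

\begin{knowntheorem}[Kortenkamp \cite{Kortenkamp}]\label{thm:kortenkamp}
Every simplicial polytope of corank three with $n$ vertices is a quotient of a neighborly $(2n-4)$-polytope with $2n$ vertices.
\end{knowntheorem}

\noindent Adiprasito and Padrol used this construction to prove the universality theorem for simplicial polytopes \cite{AP}. The second construction is classical. It works in every corank but loses some neighborliness.

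\begin{knowntheorem}[Lawrence construction; cf.\ {\cite[\S6.6]{Ziegler}}]\label{thm:lawrence}
Every simplicial polytope of corank $r$ with $n$ vertices is a quotient of a $k$-neighborly polytope of dimension $2k+r-1$ with $2n$ vertices, where $k=n-r$.
\end{knowntheorem}

In the other direction, Miyata and Padrol observe that a simplicial $d$-polytope with $d+4$ vertices and a missing edge requires at least $2d+2$ vertices \cite[\S4]{MP}. We know of no earlier lower bound that is superlinear in $n$.

\subsection*{The number of vertices}

Our first theorem says that Theorem~\ref{thm:kortenkamp} does not extend to higher corank, even if $2n$ is replaced by an arbitrary multiple of $n$.

\begin{maintheorem}\label{thm:A}
For every $r\ge9$ there are $\eps>0$ and simplicial polytopes $Q$ of corank $r$, with an arbitrarily large number $n$ of vertices, such that every even-dimensional neighborly polytope with quotient $Q$ has more than $n^{1+\eps}$ vertices.
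\end{maintheorem}

It is a special case of the next result. That result determines, up to an additive constant, how much neighborliness can be guaranteed with linearly many vertices.

\begin{maintheorem}\label{thm:B}
The number $\eps$ and the polytopes $Q$ in Theorem~\ref{thm:A} can be chosen so that the following holds. If $Q$ is a quotient of a $k$-neighborly $e$-polytope with at most $n^{1+\eps}$ vertices, then
\[
e\ \ge\ 2k+r-8 .
\]
\end{maintheorem}

So in this range of sizes no construction improves on Theorem~\ref{thm:lawrence} by more than seven dimensions. For $r\ge10$ odd-dimensional neighborly polytopes are excluded as well.

We do not settle Perles's problem itself. Our theorems leave open whether the polytopes $Q$ are quotients of larger neighborly polytopes, and whether a linear bound holds for $4\le r\le8$.

\subsection*{Discrepancy of Gale diagrams}

For a finite family $B$ of vectors in $\R^r$ we put
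\[
D_B(x)=\sum_{b\in B}\sgn\ip bx,\qquad \disc(B)=\max_x|D_B(x)| .
\]
Under Gale duality, passing to a quotient deletes vectors, and an even-dimensional neighborly polytope of corank $r$ has discrepancy $r-1$. So Perles's problem asks for extensions of small discrepancy.

\begin{maintheorem}\label{thm:C}
For every $r\ge9$ there is $\eps>0$ with the following property. Let $v_1,v_2,\ldots$ be independent uniformly random unit vectors in $\R^r$. Almost surely, for all large $N$, every configuration $B$ in general position that contains $v_1,\dots,v_N$ and has at most $N^{1+\eps}$ vectors satisfies $\disc(B)\ge2r-9$.
\end{maintheorem}

The proof has three steps. First, we restrict $D_B$ to the hyperplane orthogonal to a geometric median of $B$, where its first moment is small. Second, we show that on this slice almost every $v_i$ belongs to a tiny cluster of nearly parallel and antiparallel vectors that cancel. The cluster raises $D_B$ in a thin layer along one half of the hyperplane $v_i^\perp$ and lowers it along the other half. This step uses orthogonal test functions in the manner of Roth \cite{Roth}, and it is close in spirit to Alexander's lower bound for halfspace discrepancy \cite{Alexander,CMS}. Third, we show that the effects of $r-4$ such layers add up where they cross. If the discrepancy is small, this forces the local average of $D_B$ to be at least $2$ on a halfspace and at most $-2$ on its complement. That contradicts the first step.

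To deduce Theorem~\ref{thm:B}, we encode $v_1,\dots,v_N$ in the face lattice of a simplicial polytope with $O(N)$ vertices, up to an error $O(1/N)$.

\subsection*{Organization}

Section~\ref{sec:background} recalls Gale duality, and Section~\ref{sec:polytopes} constructs the polytopes. Section~\ref{sec:clusters} chooses the slice and studies the clusters. Section~\ref{sec:crossing} proves the three theorems.

\section{Background}\label{sec:background}

In this section we translate quotients of $k$-neighborly polytopes into extensions of vector configurations. For Gale duality we refer to \cite[\S5.4]{Grunbaum} and \cite[Lecture~6]{Ziegler}.

\subsection{Gale diagrams}

A \emph{configuration} is a finite family $G$ of vectors in $\R^r$. It is in \emph{general position} if any $r$ of its vectors are linearly independent. We write $G^+(y)=\{g\in G:\ip gy>0\}$.

Let $Q$ be a simplicial polytope of corank $r$, and let $G\subset\R^r$ be labeled by its vertices. We call $G$ a \emph{Gale diagram} of $Q$ if a set $S$ of vertices spans a proper face exactly when $G\setminus S$ positively spans $\R^r$. Equivalently, the nonfaces are the sets that contain $G^+(y)$ for some $y\ne0$. We use three standard facts.
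\begin{enumerate}
\item[(G1)] The Gale transform of any realization of $Q$ is a Gale diagram of $Q$, and so is every sufficiently small perturbation of it.
\item[(G2)] A configuration $G$ in general position with $|G^+(y)|\ge2$ for all $y\ne0$ is a Gale diagram of a simplicial polytope of corank $r$ with $|G|$ vertices.
\item[(G3)] A polytope is $k$-neighborly if and only if its Gale transform $B$ satisfies $|B^+(y)|\ge k+1$ for all $y\ne0$. This condition is preserved by small perturbations of $B$.
\end{enumerate}
For example, if $G$ is a Gale diagram in general position with $n$ vectors, then every open halfspace contains at least $n-r+1$ vectors of $G\cup-G$. This is the configuration behind Theorem~\ref{thm:lawrence}.

\subsection{Quotients and extensions}

The polytope $P$ in Perles's problem may have larger corank than $Q$. The next lemma shows that this makes no difference.

\begin{lemma}\label{lem:extension}
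Let $Q$ be a simplicial polytope of corank $r$ that is a quotient of a $k$-neighborly $e$-polytope $P$ with $M$ vertices. Then there is a configuration $B\subset\R^r$ in general position that contains a Gale diagram of $Q$ and satisfies
\[
|B|\le M,\qquad \disc(B)\le r-1+(e-2k).
\]
\end{lemma}

\begin{proof}
Let $Q\cong P/F$ have dimension $d$ and $n$ vertices. The cone over $P/F$ is the image of the cone over $P$ modulo the linear span of $F$. Choose $e-d$ vertices of $F$ that form a basis of this span. For each of the $n$ extreme rays of the image, choose a vertex of $P$ that maps onto it. These $e+r+1$ vertices span a $k$-neighborly $e$-polytope. Let $B\subset\R^r$ be its Gale transform.

The linear dependences among the chosen vertices correspond bijectively to those among the $n$ images. So, up to positive factors, $n$ of the vectors of $B$ form a Gale transform of $P/F$. By (G1) and (G3) we may perturb $B$ into general position. Then $|D_B|\le|B|-2(k+1)=r-1+(e-2k)$.
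\end{proof}

\section{The polytopes}\label{sec:polytopes}

We first isolate the properties of random vectors that we need. We then add a ruler that fixes these vectors up to an error $O(1/N)$, and we encode the result in a face lattice. Implied constants may depend on $r$.

\subsection{Scattered configurations}

\begin{definition}\label{def:scattered}
Let $V_N=(v_1,\dots,v_N)$ be families of unit vectors in $\R^r$, given for infinitely many $N$. The sequence $(V_N)$ is \emph{scattered} if its empirical measures converge weakly to the uniform measure on the sphere, and if there is a constant $C$ such that the following hold for all large $N$ and all integers $c\ge1$.
\begin{enumerate}
\item[(S1)] For every subspace $E$ of codimension at least $c$ and every $\tau>0$, at most $C(N\tau^c+\log N)$ indices $i$ satisfy $\dist(v_i,E)\le\tau$.
\item[(S2)] For every subspace $E$ of codimension at least $c+1$ and every $\tau\ge N^{-1/2}$, at most
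\[
C(N^2\tau^c+\log N)(N\tau^c+\log N)
\]
pairs $i<j$ satisfy $\dist(\alpha v_i+\beta v_j,E)\le\tau$ for some $\alpha,\beta$ with $1\le|\alpha|,|\beta|\le N^{1/4}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:scattered}
The initial segments of a sequence of independent uniformly random unit vectors are almost surely scattered. A scattered sequence stays scattered if every vector of $V_N$ is moved by $O(1/N)$.
\end{lemma}

\begin{proof}
Moving the vectors or the subspace $E$ by $O(1/N)$ changes the distances in (S1) by $O(1/N)$ and those in (S2) by $O(N^{-3/4})$. This only affects $C$, which proves the second claim. It also shows that it suffices to check both conditions for dyadic $\tau\in[1/N,1]$ and for $E$ in a $1/N$-net. These are polynomially many cases.

A random unit vector lies within $\tau$ of a given subspace of codimension at least $c$ with probability $O(\tau^c)$. By Chernoff's bound, each case of (S1) fails with probability at most $N^{-A}$, where $A$ is as large as we wish if $C$ is large.

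For a pair as in (S2) we have $\dist(v_j,E+\R v_i)\le\tau$ and $\dist(v_i,E+\R v_j)\le\tau$. Given $v_1,\dots,v_{j-1}$, the probability that the first inequality holds for some $i<j$ is $O(N\tau^c)$. So the number of such $j$ is dominated by a binomial variable with mean $O(N^2\tau^c)$. It is $O(N^2\tau^c+\log N)$ with probability at least $1-N^{-A}$. By (S1) and the second inequality, each $j$ has $O(N\tau^c+\log N)$ partners $i$. The Borel--Cantelli lemma and the law of large numbers finish the proof.
\end{proof}

\subsection{A ruler in general position}

Two configurations in general position with the same labels are \emph{equivalent} if corresponding $r\times r$ determinants have the same sign. The following proof replaces constructed points by small clusters. This device comes from the universality theorem for uniform oriented matroids \cite{Mnev,Shor}.

\begin{lemma}\label{lem:ruler}
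Let $r\ge3$, and let $V$ be a generic family of $N$ unit vectors in $\R^r$. There is a configuration $U\supseteq V$ in general position with $|U|=O(N)$ and the following property. Every equivalent configuration $\tilde U$ has a linear image in which $\tilde v/|\tilde v|=v+O(1/N)$ for all $v\in V$.
\end{lemma}

\begin{proof}
The hyperplanes $\{Nx_a=jx_b\}$, for $a\ne b$ and integers $|j|\le N$, cut the unit sphere into cells of diameter $O(1/N)$. Each of them is spanned by $je_a+Ne_b$ and $r-2$ standard basis vectors.

We list vectors $q_1,\dots,q_T$, with $T=O(N)$, that include all these spanning vectors. The list begins with the frame $e_1,\dots,e_r,e_1+\dots+e_r$. Every later $q_j$ spans the intersection of $r-1$ independent hyperplanes, each spanned by earlier vectors. Such a list is given by von Staudt's addition in the three-dimensional coordinate subspaces. Indeed, $O(N)$ steps produce $e_a+Ne_b$, and $O(N)$ further steps produce all $e_b+(j/N)e_a$. Since $V$ is generic, no vector of $V$ lies on a hyperplane spanned by the $q_j$.

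Put $W_j=\{q_j\}$ for $j\le r+1$. For $j=T,T-1,\dots,r+2$, in this order, choose radii $\eta_T\ge\eta_{T-1}\ge\cdots$ and sets $W_j$ as follows. The radius $\eta_j$ is so small that moving $q_1,\dots,q_j$ by at most $\eta_j$ preserves the sign of every nonzero coordinate of $q_j$ and of every nonzero determinant
\begin{equation}\label{eq:dets}
\det(q_{i_1},\dots,q_{i_{r-1}},y),\qquad i_1,\dots,i_{r-1}\le j,\quad y\in V\cup W_{j+1}\cup\dots\cup W_T .
\end{equation}
The set $W_j$ consists of $2^{r-1}$ generic vectors within $\eta_j$ of $q_j$, one in each region of the $r-1$ hyperplanes that define $q_j$. Let $U=V\cup W_1\cup\dots\cup W_T$.

Let $\tilde U$ be equivalent to $U$. After a linear map of positive determinant, its frame vectors are positive multiples of the standard ones. We claim that every $q_j$ is a nonnegative combination of $\tilde W_j$. Suppose this holds for all indices less than $j$. By multilinearity, a nonzero determinant $\det(q_{i_1},\dots,q_{i_{r-1}},y)$ with all indices less than $j$ and $y\in W_j$ keeps its sign when $y$ is replaced by $\tilde y$. So $\tilde W_j$ meets all $2^{r-1}$ regions of the defining hyperplanes. Hence some convex combination of $\tilde W_j$ lies on all these hyperplanes and is a multiple of $q_j$. The multiple is positive, because a nonzero coordinate of $q_j$ has the same sign on all of $\tilde W_j$. This proves the claim.

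Now multilinearity, applied to \eqref{eq:dets} with $y\in V$, shows that $\tilde v$ and $v$ lie in the same cell.
\end{proof}

\subsection{From configurations to face lattices}

The next construction perturbs the Lawrence construction. As for the rigidity of neighborly polytopes \cite{Shemer,Sturmfels}, the information is stored in the minimal nonfaces.

\begin{lemma}\label{lem:encode}
Let $U\subset\R^r$ be in general position with $|U|>r$. There is a simplicial polytope $Q$ of corank $r$ with $2|U|+r$ vertices such that every Gale diagram of $Q$ in general position contains, up to a reflection, a configuration equivalent to $U$.
\end{lemma}

\begin{proof}
Fix a vector $w\ne0$. From each opposite pair of regions of the arrangement $\{u^\perp:u\in U\}$ choose a point $x$ with $\ip wx>0$. Choose a simplicial cone
\[
K=\{y:\ip{z_i}y\le0\text{ for }i=1,\dots,r\}
\]
that contains these points in its interior and such that $w$ is positive on $K\setminus\{0\}$. For $u\in U$ let $u'=-u+\eta w_u$, where $\eta>0$ is small and $w_u$ is close to $w$. For generic choices,
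\[
G=U\cup\{u':u\in U\}\cup\{z_1,\dots,z_r\}
\]
is in general position. By (G2) it is a Gale diagram of a simplicial polytope $Q$.

For a chosen point $x$, the set $G^+(x)$ contains no $z_i$ and exactly one vector from each pair $\{u,u'\}$. It is a minimal nonface. Indeed, if $y\ne0$ and $G^+(y)\subseteq G^+(x)$, then $y\in K$. So $\ip{u+u'}y>0$ for all $u$, and $G^+(y)$ meets every pair.

Let $\tilde G$ be another Gale diagram of $Q$ in general position. By minimality, $G^+(x)$ has the same labels as $\tilde G^+(\tilde x)$ for some $\tilde x\ne0$. Fewer than $r$ vectors of $\tilde G$ vanish at $\tilde x$, and they are independent, so a small move of $\tilde x$ makes them negative. Hence every sign vector of a region of $U$ is the sign vector of a region of $\tilde U$. The two arrangements are in general position, so they have equally many regions and therefore the same sign vectors. These determine the signs of the determinants up to a common factor \cite[Ch.~3]{BLSWZ}.
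\end{proof}

\section{Clusters on a slice}\label{sec:clusters}

This section and the next prove the following statement.

\begin{theorem}\label{thm:disc}
For every $r\ge9$ there is $\eps>0$ such that, for every scattered sequence $(V_N)$ and all large $N$, every configuration $B\supseteq V_N$ in general position with $|B|\le N^{1+\eps}$ has $\disc(B)\ge2r-9$.
\end{theorem}

Suppose that this fails for infinitely many $N$, and consider only those $N$. Put
\[
m=r-2\ge7,\qquad p=m-2,\qquad\text{so that}\qquad |D_B|\le2r-10=2p-2 .
\]
We use the scales
\[
L=N^{2\eps},\quad \lambda=L^{-12},\quad R=N^{-0.15},\quad t=N^{-0.49},\quad \rho=N^{-0.995},\quad \delta=\rho L^{-7}.
\]
Implied constants are independent of $N$, and the exponent in a factor $L^{O(1)}$ depends only on $r$. We take $\eps$ so small that each of the finitely many such factors below is at most $N^{0.001}$.

\subsection{The slice}

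For a unit vector $w$ let $\hat b$ be the orthogonal projection of $b$ to $w^\perp$, scaled to length one.

\begin{lemma}\label{lem:slice}
There is a unit vector $w$ such that $B\cup\{w\}$ is in general position and $\bigl|\sum_{b\in B}\hat b\bigr|<3/2$.
\end{lemma}

\begin{proof}
Let $w_0$ minimize the sum of the angles $\angle(b,w)$ over $b\in B$. Away from $\pm b$, the gradient of $\angle(b,w)$ is $-\hat b$. If $w_0$ is parallel to no vector of $B$, then $\sum\hat b=0$ at $w_0$.

Otherwise $w_0$ is parallel to exactly one vector $b_0$. Let $\Sigma$ be the sum of the other $\hat b$ at $w_0$. Minimality implies that $w_0$ is a positive multiple of $b_0$ and that $|\Sigma|\le1$. Move $w_0$ slightly in a direction $a$ with $\Sigma=|\Sigma|a$. Then $\hat b_0$ is close to $-a$, so the full sum has length close to $1-|\Sigma|$.

In both cases the required inequality holds on a nonempty open set, and we choose $w$ generically in it.
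\end{proof}

From now on we identify $w^\perp$ isometrically with $\R^{m+1}$ and write $b$ for $\hat b$. Let $D$ be the restriction of $D_B$ to $w^\perp$. Then
\begin{equation}\label{eq:hyp}
D(x)=\sum_{b\in B}\sgn\ip bx,\qquad |D|\le2p-2,\qquad \Bigl|\sum_{b\in B}b\Bigr|<\frac32,
\end{equation}
and no two vectors of $B$ are parallel. The projected vectors of $V_N$ satisfy (S1) in $\R^{m+1}$, since normalizing only increases distances to subspaces. They also become equidistributed on the unit sphere $S\subset\R^{m+1}$.

For $v\in V_N$ let $\cN(v)=\{b\in B:\dist(b,\R v)\le R\}$. We discard $o(N)$ vectors of $V_N$ in three steps.
\begin{enumerate}
\item Discard the vectors whose projection had length less than $1/\log N$ before normalizing. By (S1) there are $o(N)$ of them.
\item Discard all remaining pairs with $\dist(v',\R v)\le3R$. By (S2) with $E=\R w$, $c=7$ and $\tau=6R$, there are $O(N^{0.95}\log N)$ such pairs. The remaining sets $\cN(v)$ are pairwise disjoint.
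\item Discard the vectors with $|\cN(v)|>L$. There are at most $|B|/L=o(N)$ of them.
\end{enumerate}
Let $V'$ be the set that is left. Summing (S1) with $c=3$ over dyadic distances at least $R$ gives
\begin{equation}\label{eq:energy}
\sum_{v'\in V'\setminus\{v\}}\dist(v',\R v)^{-2}=O(N+R^{-2}\log N)=O(N)\qquad(v\in V').
\end{equation}

\subsection{Two estimates}

The first estimate says that a vector far from a subspace contributes smoothly to averages over the flats orthogonal to that subspace.

\begin{lemma}\label{lem:far}
Let $a_1,\dots,a_j\in\R^{m+1}$ have length at most $2$ and Gram determinant bounded away from zero, and put $F_s=\{x:\ip{a_i}x=s_i\text{ for all }i\}$ for $s\in\R^j$. Let $\psi$ be a smooth function supported in a ball of radius $4\lambda$, whose derivatives of order $i\le2$ are $O(\lambda^{-i})$. If the unit vector $b$ has distance $\sigma>0$ from the span of the $a_i$, then the second derivatives of
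\[
s\longmapsto\int_{F_s}\sgn\ip bx\,\psi(x)\,dx
\]
are $O(\lambda^{m+1-j}(\lambda\sigma)^{-2})$. The same holds with $\sigma=1$ if the sign is omitted.
\end{lemma}

\begin{proof}
Let $T_0s$ be the point of $F_s$ in the span of the $a_i$, and let $b'$ be the projection of $b$ to $F_0$. The linear map $Ts=T_0s-\sigma^{-2}\ip b{T_0s}b'$ has norm $O(1/\sigma)$ and satisfies $Ts\in F_s$ and $\ip b{Ts}=0$. So the integral equals $\int_{F_0}\sgn\ip by\,\psi(y+Ts)\,dy$, and we differentiate $\psi$ twice. Without the sign we use $T_0$ in place of $T$.
\end{proof}

The second estimate says that oscillating functions of different coordinates $\ip vx$ are almost orthogonal.

\begin{lemma}\label{lem:orth}
Let $\psi\colon\R^{m+1}\to[0,1]$ be $\Lambda$-Lipschitz and supported in $\{|x|\le4\}$. Let $A\subseteq V'$. For $v\in A$ let $h_v$ be a function on $[-\eta,\eta]$ with $\int h_v=0$, $\|h_v\|_1\le H_1$ and $\|h_v\|_2^2\le H_2$, extended by zero. Then
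\[
\int\psi(x)\Bigl(\sum_{v\in A}h_v(\ip vx)\Bigr)^2dx=O\bigl(|A|\,(H_2+N\Lambda\eta H_1^2)\bigr).
\]
\end{lemma}

\begin{proof}
Each diagonal term is $O(H_2)$. For $v\ne v'$ put $\sigma=\dist(v',\R v)$. The image of $\psi(x)\,dx$ under $x\mapsto(\ip vx,\ip{v'}x)$ has a density with Lipschitz constant $O(\Lambda\sigma^{-2})$. Since $\int h_v=0$, the term of $(v,v')$ is $O(\Lambda\eta H_1^2\sigma^{-2})$. Now use \eqref{eq:energy}.
\end{proof}

\subsection{Profiles}

Let $v\in V'$. Each $b\in\cN(v)$ is a positive multiple of $\chi_b(v+\xi_b)$, with $\chi_b=\pm1$ and $\xi_b\perp v$. The $\xi_b$ are distinct, and $\xi_v=0$. These vectors contribute
\[
D_v(x)=\sum_{b\in\cN(v)}\chi_b\sgn\ip{v+\xi_b}x
\]
to $D$. Put $\Omega=\{1<|x|<2\}$, and write $\BB(z,\lambda)$ for the ball of radius $\lambda$ about $z$. A \emph{center} is a point of $\Omega\cap\frac{\lambda}{m+1}\Z^{m+1}$. There are $L^{O(1)}$ centers. A center $z$ is \emph{regular} for $v$ if
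\begin{equation}\label{eq:regular}
|\ip vz|\le2\lambda\qquad\text{and}\qquad|\ip{\xi_b-\xi_{b'}}z|\ge L^{-3}|\xi_b-\xi_{b'}|\quad\text{for all }b,b'\in\cN(v).
\end{equation}
In this case the \emph{positions} $s_b=-\ip{\xi_b}z$ are distinct. The \emph{profile} of $v$ at $z$ is the step function
\[
f(s)=\sum_{b\in\cN(v)}\chi_b\sgn(s-s_b).
\]
An interval of length $\delta$ in $[-\rho,\rho]$ is \emph{clear} if it has distance at least $\delta$ from all positions. The clear intervals cover $[-\rho,\rho]$ except for a set of measure $O(L\delta)$.

We claim that
\begin{equation}\label{eq:profile}
D_v(x)=f(\ip vx)\qquad\text{if $x\in\BB(z,4\lambda)$ and $\ip vx$ lies in a clear interval.}
\end{equation}
Put $s=\ip vx$. It suffices to show that $|s-s_b|>4\lambda|\xi_b|$ for all $b$. If $|\xi_b|\le\rho L^4$, then $4\lambda|\xi_b|\le4\rho L^{-8}<\delta$. Otherwise \eqref{eq:regular} with $b'=v$ gives $|s_b|\ge L^{-3}|\xi_b|>\rho L$, and so $|s-s_b|\ge|s_b|/2>4\lambda|\xi_b|$.

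We call $v$ \emph{quiet} if, at every regular center $z$, its profile takes a single value $f^0(v,z)$ on the clear intervals.

\begin{lemma}\label{lem:quiet}
All but $o(N)$ vectors of $V'$ are quiet.
\end{lemma}

\begin{proof}
Fix a center $z$. Let $A$ be the set of all $v$ for which $z$ is regular and $f(I)\ne f(I')$ for two clear intervals $I,I'$. For $v\in A$ choose a function $h_v$ supported on $I\cup I'$ with
\[
\int_Ih_v=1,\qquad\int_{I'}h_v=-1,\qquad\int s\,h_v(s)\,ds=0,\qquad|h_v|=O(\rho\delta^{-2}).
\]
For instance, add a multiple of the Haar function of $I$ to $(\mathbf 1_I-\mathbf 1_{I'})/\delta$. Then $\|h_v\|_1=O(L^7)$ and $\|h_v\|_2^2=O(L^{21}/\rho)$.

Let $\psi$ be a smooth cutoff at scale $\lambda$ that equals $1$ on $\BB(z,3\lambda)$ and is supported in $\BB(z,4\lambda)$. We estimate
\[
J_v=\int D(x)\,\psi(x)\,h_v(\ip vx)\,dx .
\]
The function $h_v$ annihilates affine functions. By Lemma~\ref{lem:far} and Taylor's formula, the vectors outside $\cN(v)$ contribute in total
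\[
O\bigl(|B|\,L^7\rho^2(\lambda R)^{-2}\lambda^m\bigr)=o(\lambda^m).
\]
The integral $\Psi(s)$ of $\psi$ over $\{\ip vx=s\}$ equals $\Psi(0)+O(\rho\lambda^{m-1})$ for $|s|\le\rho$, and $\Psi(0)$ is at least a constant times $\lambda^m$. By \eqref{eq:profile}, the vectors in $\cN(v)$ contribute $(f(I)-f(I'))\Psi(0)+o(\lambda^m)$. So $|J_v|$ is at least a constant times $\lambda^m$.

Change the sign of $h_v$ if necessary, so that $J_v>0$, and sum over $A$. Since $D$ is bounded, the Cauchy--Schwarz inequality and Lemma~\ref{lem:orth} give
\[
|A|\le L^{O(1)}|A|^{1/2}(\rho^{-1}+N\rho)^{1/2}.
\]
Hence $|A|\le L^{O(1)}N^{0.995}$. Summing over all centers gives $o(N)$.
\end{proof}

The following lemma produces the thin layers. Its main point is that a single linear function of $z$ tells us where a raising layer exists.

\begin{lemma}\label{lem:layer}
For every quiet $v$ there is a unit vector $u_v\perp v$ with the following property. If $z$ is regular for $v$ and $\ip{u_v}z>0$, then there is a vector $v^*$ with $|v^*-v|\le\rho L^{-2}$ such that
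\[
D_v\ge f^0(v,z)+2\qquad\text{on }\BB(z,4\lambda)\cap(v^*)^\perp .
\]
\end{lemma}

\begin{proof}
Join $b,b'\in\cN(v)$ by an edge if $|\xi_b-\xi_{b'}|\le\rho L^{-3}$. Let the \emph{cluster} $K$ be the connected component of $v$. Then $|\xi_b|\le\rho L^{-2}$ for $b\in K$. Choose a unit vector $u_v\perp v$ such that $\sum_{b\in K}\chi_b\xi_b$ is a nonnegative multiple of $u_v$. Neither $K$ nor $u_v$ depends on $z$.

Let $z$ be as in the statement, put $f^0=f^0(v,z)$, and let $f_K(s)=\sum_{b\in K}\chi_b\sgn(s-s_b)$. Let $Y$ be the union of the intervals $(s_b-4\delta,s_b+4\delta)$ over $b\in K$. By \eqref{eq:regular}, a position from $K$ and a position from outside $K$ differ by at least $\rho L^{-6}=L\delta$. So each component of $Y$ contains only positions from $K$, and it begins and ends with a clear interval.

Hence $f=f^0$ at both ends of each component, and $f-f_K$ is constant on the component. Thus $f_K$ has the same value at both ends, and it takes a single value outside $Y$. Its values at $+\infty$ and $-\infty$ are opposite, so this value is $0$. We conclude that $\sum_{b\in K}\chi_b=0$ and that $f=f^0+f_K$ on $Y$. Moreover,
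\[
\int_\R f_K(s)\,ds=2\sum_{b\in K}\chi_b\ip{\xi_b}z\ \ge\ 0 .
\]
Away from the positions, $f_K$ takes even values. It is not identically zero, because the positions are distinct. So $f_K\ge2$ between two consecutive positions $s_b<s_{b'}$ from $K$. This interval lies in $Y$. Therefore it contains no other position, and $f\ge f^0+2$ on it.

Put $v^*=v+(\xi_b+\xi_{b'})/2$. By \eqref{eq:regular}, the order of the numbers $\ip{\xi_a}x$, $a\in\cN(v)$, is the same for all $x\in\BB(z,4\lambda)$. So on $\BB(z,4\lambda)\cap(v^*)^\perp$ the function $D_v$ equals $f((s_b+s_{b'})/2)$.
\end{proof}

\section{Crossing layers}\label{sec:crossing}

We now let $N$ tend to infinity. We show that $p$ crossing layers raise $D$ by $2p$ above its local average, and we deduce that this average has the sign pattern of a halfspace.

\subsection{Limits}

Pass to a subsequence along which $D$ converges to a function $\bar D$ in the weak-$*$ topology of $L^\infty(\R^{m+1})$. We may take $\bar D$ odd and invariant under positive scaling. We may also assume that
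\[
\frac1N\sum_{v\text{ quiet}}\delta_{(v,u_v)}\longrightarrow\mu
\]
weakly on $S\times S$. The first marginal of $\mu$ is uniform, and $u\perp v$ on its support. Let $\nu$ be the measure on triples $(v,u,x)$ obtained by taking $(v,u)$ according to $\mu$, and then $x$ according to Lebesgue measure on $v^\perp\cap\Omega$.

Fix a countable base of open subsets of $S\times S$ with $\mu$-null boundary, and call its members \emph{boxes}. Fix a smooth even probability density $\kappa$ supported in $[-1,1]$, and put $\kappa_\eta(s)=\kappa(s/\eta)/\eta$. For a box $A$ let $A_N$ be the set of quiet $v$ with $(v,u_v)\in A$, and define
\[
\beta_{A,N}(x)=\frac1N\sum_{v\in A_N}\kappa_\rho(\ip vx).
\]

\begin{lemma}\label{lem:density}
The functions $\beta_{A,N}$ are uniformly bounded on $\Omega$. They converge in $L^2(\Omega)$ to a function $\beta_A$, which is the density of the $x$-marginal of the restriction of $\nu$ to $A\times\Omega$.
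\end{lemma}

\begin{proof}
Boundedness is (S1) with $c=1$, since $N\rho\ge\log N$. Integration against continuous test functions shows that $\beta_{A,N}(x)\,dx$ converges weakly to the stated marginal.

Fix $\eta>0$. By Lemma~\ref{lem:orth} with $h_v=\kappa_\rho-\kappa_\eta$, replacing $\kappa_\rho$ by $\kappa_\eta$ changes $\beta_{A,N}$ by a function whose squared $L^2(\Omega)$-norm is $O((N\rho)^{-1}+\eta)$. The functions defined with $\kappa_\eta$ converge uniformly as $N\to\infty$. Since $\eta$ is arbitrary, $(\beta_{A,N})$ is a Cauchy sequence.
\end{proof}

\subsection{Additivity}

Boxes $A_1,\dots,A_p$ are \emph{independent} if $v_1,\dots,v_p$ are linearly independent whenever each $(v_i,u_i)$ lies in the closure of $A_i$. The Gram determinants of these tuples are then bounded away from zero. A tuple $(v_1,\dots,v_p)$ is \emph{blocked} if some vector of $B$ outside $\cN(v_1)\cup\dots\cup\cN(v_p)$ lies within $t$ of its span.

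\begin{lemma}\label{lem:blocked}
For independent boxes, only $o(N^p)$ tuples in $A_{1,N}\times\dots\times A_{p,N}$ are blocked.
\end{lemma}

\begin{proof}
Suppose that $b$ blocks the tuple. Then $|b-\sum_i\alpha_iv_i|\le t$ with bounded coefficients $\alpha_i$. Since $b$ has distance more than $R$ from each line $\R v_i$, two coefficients, say $\alpha_i$ and $\alpha_j$, have absolute value at least $R/(2p)$.

Fix $i$, $j$, $b$ and the other $p-2$ vectors of the tuple. Together with $w$, these vectors span a subspace $E\subset\R^r$ of codimension at least $r-p=4$. Divide the relation by $R/(2p)$ and undo the normalization of $v_i$ and $v_j$, which multiplies each coefficient by a factor between $1$ and $\log N$. We obtain a relation as in (S2), with $c=3$ and $\tau=2pt/R=2pN^{-0.34}$. So there are $O(N^{0.98}\log N)$ possible pairs $(v_i,v_j)$. The number of blocked tuples is therefore $O(|B|\,N^{p-2}N^{0.98}\log N)=o(N^p)$.
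\end{proof}

\begin{proposition}\label{prop:add}
Let $A_1,\dots,A_p$ be independent boxes. Let $X\subset\Omega$ be an open ball such that $\ip ux>0$ for all $x\in X$ and all $(v,u)\in A_1\cup\dots\cup A_p$. Then $\bar D\le-2$ almost everywhere on $X\cap\{\beta_{A_1}\cdots\beta_{A_p}>0\}$.
\end{proposition}

\begin{proof}
Let $\phi\ge0$ be smooth with compact support in $X$. By Lemma~\ref{lem:density} it suffices to show that
\begin{equation}\label{eq:goal}
\int(D+2)\,\phi\,\prod_{i=1}^p\beta_{A_i,N}\ dx\ \le\ o(1).
\end{equation}
Using translates of a bump function at scale $\lambda$, write $\phi=\sum_z\phi_z$, where $\phi_z\ge0$ is supported in $\BB(z,\lambda)$ and its derivatives of order $i\le2$ are $O(\lambda^{-i})$. For large $N$ only centers $z\in X$ occur. The left side of \eqref{eq:goal} is $N^{-p}$ times the sum, over all tuples and centers, of
\[
I(v_1,\dots,v_p;z)=\int(D(x)+2)\,\phi_z(x)\prod_{i=1}^p\kappa_\rho(\ip{v_i}x)\,dx .
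\]
The tuple cuts out a subspace of dimension $m+1-p=3$. So each term is $O(\lambda^3)$, and for a given tuple only $O(\lambda^{-3})$ terms are nonzero. In a nonzero term we have $|\ip{v_i}z|\le2\lambda$ for all $i$.

\emph{Exceptional terms.} By Lemma~\ref{lem:blocked}, the blocked tuples contribute $o(1)$ to \eqref{eq:goal}. Next suppose that $z$ violates the second condition of \eqref{eq:regular} for $v_i$. Then $\BB(z,\lambda)$ lies within $2L^{-3}$ of one of the at most $L^2$ hyperplanes $(\xi_b-\xi_{b'})^\perp$, whose normals are orthogonal to $v_i$. The integral of $\kappa_\rho(\ip{v_i}x)$ over the part of $\Omega$ this close to these hyperplanes is $O(L^{-1})$. Summing over the other vectors of the tuple gives the bounded factors $\beta_{A_j,N}$. So these terms contribute $O(L^{-1})$ to \eqref{eq:goal}.

\emph{Main terms.} Now let the tuple be unblocked, and let $z$ be regular for every $v_i$. It remains to show that $I\le o(\lambda^3)$, uniformly in the tuple and the center. Put $f_i^0=f^0(v_i,z)$ and
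\[
H(x)=D(x)-\sum_{i=1}^p\bigl(D_{v_i}(x)-f_i^0\bigr)=\sum_{i=1}^pf_i^0+\sum_{b\notin\bigcup_i\cN(v_i)}\sgn\ip bx .
\]
The first expression shows that $H=O(L)$. We change $I$ in three steps.

First replace $D$ by $H$. By \eqref{eq:profile}, on the support of the integrand $D_{v_i}$ differs from $f_i^0$ only when $\ip{v_i}x$ lies in a set of measure $O(L\delta)$. The error is $O(L^2\delta\rho^{-1}\lambda^3)=o(\lambda^3)$.

Second replace each $v_i$ in the factor $\kappa_\rho(\ip{v_i}x)$ by the vector $v_i^*$ of Lemma~\ref{lem:layer}. This moves the argument by $O(\rho L^{-2})$, so the error is $O(L\cdot L^{-2}\lambda^3)=o(\lambda^3)$.

Third replace each $\kappa_\rho$ by the unit mass at $0$. Every $b$ in the second expression for $H$ has distance at least $t/2$ from the span of the $v_i^*$. Since $\kappa$ is even, Lemma~\ref{lem:far} and Taylor's formula bound the error by
\[
O\bigl(|B|\,\rho^2(\lambda t)^{-2}\lambda^3\bigr)=L^{O(1)}N^{-0.01}\lambda^3=o(\lambda^3).
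\]

What remains is a positive multiple of the integral of $(H+2)\phi_z$ over $\bigcap_i(v_i^*)^\perp$. On the part of this subspace in $\BB(z,\lambda)$, Lemma~\ref{lem:layer} and \eqref{eq:hyp} give $H\le D-2p\le-2$. So the integral is not positive, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The sign pattern}

\begin{proposition}\label{prop:halfspace}
There is a unit vector $a$ such that $\bar D(x)\sgn\ip ax\ge2$ for almost all $x$.
\end{proposition}

\begin{proof}
Disintegrate $\nu$ over $x$, and let $\nu_x$ be the conditional distribution of $(v,u)$. The $(v,x)$-marginal of $\nu$ is invariant under rotations. So for almost all $x\in\Omega$ the $v$-marginal of $\nu_x$ is uniform on $S\cap x^\perp$. Moreover, for almost all $x$ and every box $A$, we have $\beta_A(x)>0$ exactly when $\nu_x(A)>0$.

Suppose that $\nu_x\{\ip ux>0\}>0$. The $v$-marginal of this part of $\nu_x$ gives no mass to proper subspaces of $x^\perp$. Since $p\le m$, the support of $\nu_x$ contains $p$ points $(v_i,u_i)$ with independent $v_i$ and with $\ip{u_i}x>0$. Small boxes about these points and a small rational ball containing $x$ satisfy the assumptions of Proposition~\ref{prop:add}. There are only countably many such choices. Hence $\bar D(x)\le-2$ for almost every such $x$. As $\bar D$ is odd, we obtain
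\begin{equation}\label{eq:signs}
\bar D(x)\sgn\ip ux\le-2\qquad\text{for $\nu$-almost all }(v,u,x).
\end{equation}
In particular $|\bar D|\ge2$ almost everywhere.

Let $\Theta=\{\bar D>0\}$. By \eqref{eq:signs}, for almost every $v$ the set $\Theta\cap v^\perp$ is a halfspace of $v^\perp$ up to a null set. Choose $v$ uniformly, and then choose $x,y$ as independent standard Gaussian vectors in $v^\perp$. The law of $(x,y)$ is equivalent to Lebesgue measure. It follows that $x+y\in\Theta$ for almost all $(x,y)\in\Theta\times\Theta$.

Let $\Theta^*$ be the cone of density points of $\Theta$. If $x,y\in\Theta^*$, then for every $z$ near $x+y$ the set $\{x'\in\Theta:z-x'\in\Theta\}$ has positive measure. By Fubini's theorem almost all such $z$ lie in $\Theta$, so $x+y\in\Theta^*$. Thus $\Theta^*$ is a convex cone. The set $\Theta$ fills half of every ball about the origin, so $0\notin\Theta^*$, and $\Theta^*$ lies in a closed halfspace $\{\ip ax\ge0\}$. Comparing volumes, $\Theta$ equals this halfspace up to a null set.
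\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $a$ be as in Proposition~\ref{prop:halfspace}, and put $\gamma=\int_\Omega|\ip ax|\,dx$. By symmetry, $\int_\Omega\sgn\ip bx\,\ip ax\,dx=\gamma\ip ab$ for every unit vector $b$. So \eqref{eq:hyp} gives
\[
\int_\Omega D(x)\ip ax\,dx=\gamma\,\Bigl\langle a,\sum_{b\in B}b\Bigr\rangle<\frac32\,\gamma
\]
for all $N$. The left side converges to $\int_\Omega\bar D(x)\ip ax\,dx\ge2\gamma$, a contradiction.
\end{proof}

Together with Lemma~\ref{lem:scattered}, this proves Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Lemma~\ref{lem:scattered} there is a scattered sequence $(V_N)$ of generic families. Let $U_N\supseteq V_N$ be given by Lemma~\ref{lem:ruler}, and let $Q_N$ be the polytope that Lemma~\ref{lem:encode} attaches to $U_N$. It has corank $r$ and $n$ vertices, where $N\le n=O(N)$.

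Let $\eps$ be as in Theorem~\ref{thm:disc}. Suppose that, for infinitely many $N$, the polytope $Q_N$ is a quotient of a $k$-neighborly $e$-polytope with at most $n^{1+\eps/2}$ vertices and with $e-2k\le r-9$. For large such $N$, Lemma~\ref{lem:extension} gives a configuration $B$ in general position that contains a Gale diagram of $Q_N$ and satisfies
\[
|B|\le N^{1+\eps},\qquad\disc(B)\le2r-10 .
\]
By Lemmas~\ref{lem:encode} and~\ref{lem:ruler}, after a linear map and positive rescaling, $B$ contains unit vectors within $O(1/N)$ of the vectors of $V_N$. These operations do not change the discrepancy. By Lemma~\ref{lem:scattered} the perturbed families are scattered, which contradicts Theorem~\ref{thm:disc}.

So Theorem~\ref{thm:B} holds for $Q_N$ with $N$ large and with exponent $\eps/2$. An even-dimensional neighborly polytope has $e-2k=0<r-8$, and Theorem~\ref{thm:A} follows.
\end{proof}

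\begin{remark}
The bound on $|B|$ is essential to this proof. With about $N^2$ further vectors one can place a vector on the span of every pair from $V_N$, and then Lemma~\ref{lem:blocked} fails. The argument does not decide whether extensions of that kind can reach discrepancy $r-1$.
\end{remark}

\end{document}
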